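\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ss}{\mathcal{S}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title[Positive curvature on maximal submanifolds]{Positive curvature on maximal submanifolds of pseudo-hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Complete maximal $p$-dimensional submanifolds of the pseudo-hyperbolic space $\HH^{p,q}$ have non-positive scalar curvature. We show that their sectional curvature can be positive for all $p\geq 3$ and $q\geq 1$, even when a discrete group acts cocompactly. We also classify the homogeneous ones with acausal boundary. They are rank one extensions of nilpotent groups of step at most two, and some of them have conjugate points.
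\end{abstract}
\maketitle

\section{Introduction}

This article connects two subjects: the curvature of maximal submanifolds of pseudo-hyperbolic spaces, and the orbits of solvable Iwasawa groups.

The \emph{pseudo-hyperbolic space} $\HH^{p,q}$ is the quadric $\la X,X\ra=-1$ in $\R^{p,q+1}$. For $q=1$ it is anti-de Sitter space. By a \emph{maximal submanifold} we always mean a connected spacelike submanifold of dimension $p\geq2$ with zero mean curvature. Complete maximal submanifolds are abundant, because their asymptotic Plateau problem can be solved~\cite{BS,LTW,SST}, and they are a basic tool in the study of discrete subgroups of $O(p,q+1)$~\cite{CTT,SST}.

The known results on their curvature all point in one direction. Ishihara~\cite{Is} bounded the squared norm of the second fundamental form by $pq$. For $p=2$ the curvature is non-positive~\cite{Ch,LT}, a fact on which the theory of quasiperiodic surfaces of Labourie and Toulisse~\cite{LT} is built. For arbitrary $p$, Moriani and Trebeschi~\cite{MT} proved that the scalar curvature is non-positive, and that so is the Ricci curvature if $q=1$. This leaves the following problem: \emph{does every complete maximal submanifold have non-positive sectional curvature?} As far as we know, it was open for all $p\geq3$ and $q\geq 1$.

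Homogeneous submanifolds are a natural place to test such a statement. In real hyperbolic spaces the minimal ones are totally geodesic~\cite{DO}, but in complex hyperbolic spaces the subgroups of the solvable Iwasawa group give further examples~\cite{CD}. Cidre-D\'iaz and Sanmart\'in-L\'opez~\cite{CS} determined which of these subgroups are Ricci solitons. They first find the nilradical, whose bracket they control through K\"ahler angles and the Gauss equation. Then they adjoin one vector, whose length is fixed by an algebraic equation. Their list contains rank one extensions of the product of a Heisenberg group and a Euclidean space. We carry this method over to $\HH^{p,q}$, where extensions of the same nilpotent groups turn out to have planes of positive curvature. By perturbing a homogeneous hypersurface, we then settle the problem in every signature.

\begin{MainTheorem}
Let $p\geq 3$ and $q\geq1$.
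\begin{enumerate}[{\rm (i)}]
\item $\HH^{p,q}$ contains a complete maximal submanifold $M$ with a plane of positive sectional curvature. One can choose $M$ so that a discrete Gromov hyperbolic subgroup of $O(p,q+1)$ acts on it freely and cocompactly.
\item If $p\geq 8$ and $q\geq3$, then $\HH^{p,q}$ contains a homogeneous maximal submanifold that has, at every point, a plane of curvature
\[
\frac{p(p-7)}{12(p-1)}>0.
\]
If $p\geq14$, this submanifold has conjugate points.
\end{enumerate}
\end{MainTheorem}

Here, \emph{homogeneous} means being an orbit of a subgroup of $O(p,q+1)$. Ishihara's estimate bounds the sectional curvature above by $pq/2-1$. So, for fixed $q$, the linear growth in~(ii) is of the largest possible order. Together with the result for surfaces, we obtain

\begin{corollary}\label{cor:iff}
All complete maximal submanifolds of $\HH^{p,q}$ have non-positive sectional curvature if and only if $p=2$ or $q=0$.
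\end{corollary}

The examples in~(ii) come from a classification. Let $\g{v}$, $\g{z}$ and $W$ be Euclidean spaces, possibly zero, with inner products denoted by a dot. Let $[\cdot,\cdot]\colon\g{v}\times\g{v}\to\g{z}$ be skew-symmetric and bilinear, so that $\g{n}=\g{v}\oplus\g{z}$ is a nilpotent Lie algebra in which $\g{z}$ is central. Put
\[
m=\dim\g{v},\qquad k=\dim\g{z},\qquad p=1+m+k,\qquad Q=m+2k .
\]
We call a symmetric bilinear map $b\colon\g{v}\times\g{v}\to W$, with trace $\bar b\in W$, \emph{admissible} if
\begin{equation}\label{eq:admissible}
b(x,x)\cdot b(y,y)-|b(x,y)|^2=\tfrac34\,|[x,y]|^2
\qquad\text{and}\qquad
b(x,y)\cdot\bar b=\tfrac p2\,x\cdot y
\end{equation}
for all $x,y\in\g{v}$. To such a map we attach an explicit submanifold $M(b)$ of $\HH^{p,m+\dim W}$, see~\eqref{eq:X}. The asymptotic boundary of a complete maximal submanifold is a sphere of null rays. It is called \emph{acausal} if no two distinct rays in it are orthogonal.

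\begin{theorem}\label{thm:class}
The homogeneous maximal submanifolds with acausal boundary are, up to an isometry between their linear spans, exactly the submanifolds $M(b)$ with $b$ admissible. Moreover, $M(b)$ is isometric to the simply connected solvable group with metric Lie algebra $\R A_0\oplus\g{v}\oplus\g{z}$, where the sum is orthogonal, $|A_0|=1$, and
\[
\ad(A_0)\rvert_{\g{v}}=\lambda\id,\qquad \ad(A_0)\rvert_{\g{z}}=2\lambda\id,\qquad \lambda=\sqrt{\frac{p}{2(Q+2)}}.
\]
\end{theorem}

In particular, the nilradicals that can appear are completely determined.

\begin{corollary}\label{cor:nil}
Every homogeneous maximal submanifold with acausal boundary is Gromov hyperbolic, and is isometric to a rank one extension of a nilpotent group of step at most two. Every simply connected nilpotent group of step one or two occurs.
\end{corollary}

The proofs go as follows. For Theorem~\ref{thm:class} we follow the order of~\cite{CS}, with the signature of $\R^{p,q+1}$ in place of the soliton equation. A count of positive directions forces the nilradical to have step at most two. The extension is then written down by means of a quartic kernel, modelled on the fourth power of the Kor\'anyi--Cygan gauge of complex hyperbolic geometry~\cite{Go}.

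Part~(i) of the Main Theorem needs a further argument. We trap a maximal hypersurface between translates of the homogeneous hypersurface $\R\times\HH^{p-1}$ under the nilpotent Iwasawa group. If its curvature were non-positive, two spacelike separated points of $\R^{p-1,1}$ would have a supremum for the causal order. This is impossible for $p\geq3$, a classical fact which for $p=3$ is a case of Kadison's anti-lattice theorem~\cite{Ka}. To get compact quotients we fold Gromov--Thurston manifolds~\cite{GT} in anti-de Sitter space, an idea due to Monclair, Schlenker and Tholozan~\cite{MST}.

Section~\ref{sec:prelim} collects the facts on maximal submanifolds that we need. Section~\ref{sec:nil} determines the nilradicals, and Section~\ref{sec:ext} constructs their extensions and proves Theorem~\ref{thm:class}. Section~\ref{sec:hyp} treats hypersurfaces and completes the proofs of the Main Theorem and of the corollaries.

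\section{Preliminaries}\label{sec:prelim}

Write $V=\R^{p,q+1}=\R^p\oplus\R^{q+1}$. A point of $\HH^{p,q}$ has the form $X=(x,r\theta)$, with $r=\sqrt{1+|x|^2}$ and $\theta\in S^q$. Put $\omega=(x,1)/r$, a point of the open upper hemisphere $\D\subset S^p$. Then $X\mapsto(\omega,\theta)$ identifies $\HH^{p,q}$ conformally with $(\D\times S^q,g_{S^p}-g_{S^q})$, the null rays correspond to $\partial\D\times S^q$, and
\begin{equation}\label{eq:product}
\la X,X'\ra+1=rr'\bigl(\cos d(\omega,\omega')-\cos d(\theta,\theta')\bigr).
\end{equation}
A complete connected spacelike immersed $p$-manifold $M$ is the graph of a $1$-Lipschitz map $\D\to S^q$ (see~\cite{SST}). This map extends to $\overline\D$, and its graph over $\partial\D$ is the asymptotic boundary $\partial M$. We denote a null vector and its ray by the same letter. We will use the following result of Seppi, Smith and Toulisse.

\begin{theorem}\label{thm:SST}\cite[Theorem~A]{SST}
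Every $1$-Lipschitz map $\partial\D\to S^q$ whose image contains no pair of antipodal points is the boundary value of a unique complete maximal submanifold, and all complete maximal submanifolds arise in this way. If a sequence of such maps converges uniformly to another such map, the corresponding submanifolds converge smoothly on compact sets.
\end{theorem}

A spacelike $p$-manifold is maximal if and only if its position vector satisfies $\Delta X=pX$.

\begin{lemma}\label{lem:basic}
Let $M$ be a complete maximal submanifold. Then:
\begin{enumerate}[{\rm (i)}]
\item $\la X,\zeta\ra<0$ and $\la\zeta,\zeta'\ra\leq0$ for all $X\in M$ and $\zeta,\zeta'\in\partial M$.
\item $M$ and $\partial M$ have the same linear span, and this span is non-degenerate.
\item The stabilizer of $M$ in $O(V)$ acts properly on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $X_0\in M$, split $V$ so that $X_0=(0,\theta_0)$. The graph map is $1$-Lipschitz, and strictly contracting near the pole of $\D$. So its image stays in a compact subset of the open hemisphere centered at $\theta_0$. Hence $f=-\la X_0,\cdot\ra$ is positive on $\partial M$ and comparable to the Euclidean norm on $M$. This gives the first inequality in~(i), and the second follows by a limit.

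If a linear form $l$ vanishes on $\partial M$, then $l/f$ tends to zero at infinity on $M$. As $\Delta l=pl$ and $\Delta f=pf$, the maximum principle applies to $l/f$, and $l$ vanishes on $M$. Thus the two spans agree. They contain a tangent space of $M$, which is a maximal positive subspace, so their orthogonal complement is negative definite. This proves~(ii). Finally, $X\mapsto T_XM$ is equivariant and $O(V)$ acts properly on the space of maximal positive subspaces, whence~(iii).
\end{proof}

We will also use that two families of vectors with the same scalar products, each spanning a non-degenerate space, correspond under a linear isometry of their spans.

When $q=1$ we regard $\theta$ as an angle, which increases towards the future, and we describe graphs by real functions on $\overline\D$.

\begin{lemma}\label{lem:comparison}
Let the graphs of $\varphi,\varphi'\colon\overline\D\to\R$ be complete maximal hypersurfaces. If $\varphi\leq\varphi'$ on $\partial\D$, then $\varphi\leq\varphi'$ on $\D$.
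\end{lemma}

\begin{proof}
Otherwise $\varphi-\varphi'$ has an interior maximum $c>0$. Translations in $\theta$ are isometries, so the graph of $\varphi'+c$ is maximal. The strong maximum principle gives $\varphi=\varphi'+c$, which is false on $\partial\D$.
\end{proof}

\section{The nilradical}\label{sec:nil}

In this section $M$ is a homogeneous maximal submanifold with acausal boundary. Our aim is to extract an admissible map from $M$. By Lemma~\ref{lem:basic}~(ii) we may assume that $\partial M$ spans $V$. Let $H$ be the identity component of the stabilizer of $M$. It acts transitively on~$M$.

\begin{lemma}\label{lem:dynamics}
Every divergent sequence in $H$ has a subsequence $g_n$ such that $g_n/\|g_n\|$ converges to $-\la\cdot,\eta\ra\xi$, for some $\xi,\eta\in\partial M$. In particular, $g_n\zeta\to\xi$ as rays for all $\zeta\in\partial M\setminus\{\eta\}$. A non-trivial unipotent element of $H$ fixes at most one point of $\partial M$.
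\end{lemma}

\begin{proof}
Let $L\neq0$ be a limit of $g_n/\|g_n\|$. It preserves the closed cone over $\partial M$, and its image is totally isotropic. By acausality, this image is the line through some $\xi\in\partial M$. The same applies to the adjoint $L^*=\lim g_n^{-1}/\|g_n\|$, which gives $\eta$. For the powers of a unipotent element $g\neq1$, the map $L$ is a multiple of the last non-zero power of $\log g$. Then $L^2=0$, so the rays $\xi$ and $\eta$ coincide, and no other ray of $\partial M$ is fixed.
\end{proof}

\begin{lemma}\label{lem:AN}
There exist a diagonalizable $A\in\g{so}(V)$, a connected unipotent subgroup $N\subset H$ and vectors $\xi_\pm\in\partial M$, with $A\xi_\pm=\pm2\xi_\pm$ and $\la\xi_+,\xi_-\ra=-1$, such that:
\begin{enumerate}[{\rm (i)}]
\item $\ad (A)$ preserves the Lie algebra $\g{n}$ of $N$ and has positive eigenvalues on it.
\item $N$ fixes $\xi_+$ and acts simply transitively on $\partial M\setminus\{\xi_+\}$.
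\item $S=N\exp(\R A)$ acts simply transitively on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Levi and Iwasawa decompositions, the linear group $H$ has a closed connected solvable cocompact subgroup $R$. It preserves a probability measure on $\partial M$, which by Lemma~\ref{lem:dynamics} is supported on at most two points. So $R$ fixes a ray $\xi_+\in\partial M$. It does not fix the vector $\xi_+$. Otherwise the positive function $f=-\la\xi_+,\cdot\ra$ would attain a maximum on $M$, contradicting $\Delta f=pf$.

Choose $Y$ in the Lie algebra $\g{r}$ of $R$ with $Y\xi_+=2\xi_+$. Let $A$ be the hyperbolic part of its Jordan decomposition, with eigenspaces $V_\mu$ and largest eigenvalue $\delta$. For the sequence $\exp(nY)$, Lemma~\ref{lem:dynamics} gives $\xi\in V_\delta$ and $\eta\in V_{-\delta}$. The fixed ray $\xi_+$ differs from $\eta$, so it equals $\xi$, and $\delta=2$. Let $\xi_-$ be the multiple of $\eta$ with $\la\xi_+,\xi_-\ra=-1$. By acausality, it spans the only ray of $\partial M$ in the isotropic space $V_{-2}$.

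Decompose $\g{r}=\g{r}_-\oplus\g{r}_0\oplus\g{n}$ according to the sign of the eigenvalues of $\ad (A)$. The first two summands preserve $V_{-2}$, so they stabilize the ray $\xi_-$. The elements of $\g{r}_-$ and of $\g{n}$ are nilpotent. By the last claim of Lemma~\ref{lem:dynamics}, $\g{r}_-=0$, and $N=\exp\g{n}$ acts freely on $\partial M\setminus\{\xi_+\}$. Hence $N$ is normal in $R$, and $N\xi_-\cup\{\xi_+\}$ is an $R$-invariant set of rays.

Since $R$ acts cocompactly on $M$, each point of $\partial M$ is the point $\xi$ of Lemma~\ref{lem:dynamics} for some sequence in $R$. So this invariant set is dense in $\partial M$. Now $\partial M\setminus\{\xi_+\}$ embeds in the affine hyperplane $\la\cdot,\xi_+\ra=-1$, and orbits of unipotent groups in $V$ are closed. This proves~(ii), and $\dim N=p-1$.

It follows that $\exp(\R A)$ preserves $\partial M$, and therefore $M$, by Theorem~\ref{thm:SST}. The elements of $S$ have positive eigenvalues, so $S$ acts freely by Lemma~\ref{lem:basic}~(iii). As $\dim S=p$, all its orbits in $M$ are open, and (iii) follows.
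\end{proof}

Since $N\xi_-$ spans $V$, we have $V_{\pm2}=\R\xi_\pm$. The next lemma is where the equality between $\dim M$ and the positive index of $V$ is decisive.

\begin{lemma}\label{lem:twostep}
We have $\g{n}=\g{v}\oplus\g{z}$, where $\ad(A)$ acts as $1$ on $\g{v}$ and as $2$ on $\g{z}$. Moreover, $V_{-1}=\g{v}\xi_-$, the subspace $\g{z}\xi_-$ of $V_0$ is positive definite, and its orthogonal complement $W$ in $V_0$ is negative definite.
\end{lemma}

\begin{proof}
Let $e\in\g{n}$ be an eigenvector of $\ad(A)$ with eigenvalue $\mu$. The polynomial $\la\exp(te)\xi_-,\xi_-\ra$ is negative for $t\neq0$, and only its term of degree $4/\mu$ can be non-zero. Hence $\mu=2/j$ for a positive integer $j$, and $\la e^{2j}\xi_-,\xi_-\ra<0$. In particular, $e\mapsto e\xi_-$ is injective on $\g{n}$, and $\la e\xi_-,e\xi_-\ra>0$ if $j=1$.

Let $\g{z}$ be the eigenspace for $\mu=2$, and $\g{v}$ the sum of the other eigenspaces. The space $V_{<0}=\bigoplus_{\mu<0}V_\mu$ is isotropic and dual to $\bigoplus_{\mu>0}V_\mu$. If $p_0$ is the positive index of $V_0$, then
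\[
p=\dim V_{<0}+p_0\geq(1+\dim\g{v})+\dim\g{z}=p.
\]
Thus $W$ is negative definite and $V_{<0}=\R\xi_-\oplus\g{v}\xi_-$. If $j\geq3$, the non-zero vector $e^{j-1}\xi_-\in V_{-2/j}$ shows that $2-2/j$ is an eigenvalue of $\ad(A)$ on $\g{n}$. But no number of the form $2/j'$, with $j'$ an integer, lies strictly between $1$ and $2$. So $j\leq2$.
\end{proof}

Hence $\g{z}$ is central and $[\g{v},\g{v}]\subset\g{z}$. We write $(x,z)$ for $\exp(x+z)$, with $x\in\g{v}$ and $z\in\g{z}$.

\begin{proposition}\label{prop:nil}
There are inner products on $\g{v}$, $\g{z}$, $W$ and an admissible map $b$ such that, whenever $n,n'\in N$ and $n'^{-1}n=(x,z)$,
\begin{equation}\label{eq:gram}
-\la n\xi_-,n'\xi_-\ra=\tfrac1{24}|b(x,x)|^2+\tfrac12|z|^2 .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:AN}~(iii), exactly one point $o\in M$ has component $\xi_-$ in $V_{-2}$ and zero components in $\g{v}\xi_-$ and $\g{z}\xi_-$. Indeed, these three components are adjusted in turn by $\exp(\R A)$, $\exp\g{v}$ and $\exp\g{z}$. The isometry equal to $(-1)^\mu$ on $V_\mu$ fixes $\xi_\pm$ and normalizes $N$. So it preserves $\partial M$ and $M$, and it must fix $o$. Therefore
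\[
o=\xi_-+w_0+\alpha\xi_+,\qquad w_0\in W,\quad\alpha\in\R.
\]
Give $W$ the inner product $-\la\cdot,\cdot\ra$, and put $|Y|^2=\la Yo,Yo\ra$ on $\R A\oplus\g{v}\oplus\g{z}$. For $z\in\g{z}$, the vector $zw_0\in V_2$ is orthogonal to $\xi_-$. Hence it vanishes, and $zo=z\xi_-$. The three summands are then orthogonal, by the grading.

Define $b(x,y)=\frac12(xy+yx)\xi_-$. The operator $zx^2$ is skew-adjoint, so $x^2\xi_-$ is orthogonal to $z\xi_-$. Thus $b$ takes values in $W$, and $xy\xi_-=b(x,y)+\frac12c\,\xi_-$ with $c=[x,y]$. From $yx^2=xyx-xc$ we get
\[
\la x^2\xi_-,y^2\xi_-\ra=\la yx\xi_-,xy\xi_-\ra-\la c\,\xi_-,xy\xi_-\ra=-|b(x,y)|^2-\tfrac14|c|^2-\tfrac12|c|^2,
\]
which is the first equation in~\eqref{eq:admissible}.

Next, $xo=x\xi_-+xw_0$ gives $|x|^2=2\,b(x,x)\cdot w_0$. For an orthonormal basis $Y_i$ of the Lie algebra of $S$, maximality says that $\sum Y_i^2o-po$ is tangent to $M$. The space $W$ is orthogonal to $T_oM$, and the $W$-component of this vector is $\bar b-pw_0$. So $\bar b=pw_0$, and the second equation in~\eqref{eq:admissible} follows.

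Finally, $\la\exp(x+z)\xi_-,\xi_-\ra=\la(\frac1{24}x^4+\frac12zx^2+\frac12z^2)\xi_-,\xi_-\ra$ by the grading. The middle term vanishes, and we obtain~\eqref{eq:gram}.
\end{proof}

\section{Extending to maximal orbits}\label{sec:ext}

We now start from an admissible map $b$ and build $M(b)$. Let $N$ be the simply connected group of $\g{n}$. Let $S=N\rtimes\R_+$, where $t\in\R_+$ acts by $(x,z)\mapsto(tx,t^2z)$. Put
\[
P(x)=\tfrac1{24}|b(x,x)|^2,\qquad \alpha=\frac{Q+2}{4p}=\frac1{8\lambda^2},\qquad \beta=\frac m{2p}=1-2\alpha.
\]
For two points $(x,z,t)$ and $(x',z',t')$ of $S$, consider the symmetric expression
\[
\Pi=\alpha(t^4+t'^4)+\beta t^2t'^2+\tfrac14(t^2+t'^2)|x-x'|^2+P(x-x')+\tfrac12\bigl|z-z'+\tfrac12[x,x']\bigr|^2 .
\]
The kernel $\Pi/(tt')^2$ is invariant under left translations and equals $1$ on the diagonal.

Expand $\Pi$ in the primed variables, giving $x'$ and $t'$ degree one and $z'$ degree two. The part of degree zero is $F=\alpha t^4+\frac14t^2|x|^2+P(x)+\frac12|z|^2$. The part of degree one is $-G\cdot x'$, for a $\g{v}$-valued polynomial $G(x,z,t)$ of weighted degree three. By~\eqref{eq:admissible}, the part of degree two of $P(x-x')$ is
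\begin{equation}\label{eq:P22}
\tfrac1{12}\,b(x,x)\cdot b(x',x')+\tfrac16|b(x,x')|^2=\tfrac14\,b(x,x)\cdot b(x',x')-\tfrac18|[x,x']|^2 .
\end{equation}
The last term cancels against the bracket term of $\Pi$. Put $w=\frac{t^2}p\bar b+\frac12b(x,x)$, and let a prime denote evaluation at the second point. Using~\eqref{eq:admissible} again, and the symmetry of $\Pi$, we find
\[
\Pi=F-G\cdot x'+(w\cdot w'-z\cdot z')-G'\cdot x+F'.
\]
Equip $\R\oplus\g{v}\oplus\g{z}\oplus W\oplus\g{v}\oplus\R$ with the quadratic form $(a,x,z,w,y,f)\mapsto-2af+2x\cdot y+|z|^2-|w|^2$. Its signature is $(p,1+m+\dim W)$. We define $M(b)$ as the image of
\begin{equation}\label{eq:X}
X(x,z,t)=t^{-2}(1,x,z,w,G,F).
\end{equation}
Then $\la X,X'\ra=-\Pi/(tt')^2$, and so $M(b)\subset\HH^{p,m+\dim W}$.

\begin{proposition}\label{prop:ext}
$M(b)$ is a homogeneous maximal submanifold. Writing $t=e^{\lambda s}$, its metric is
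\begin{equation}\label{eq:metric}
ds^2+e^{-2\lambda s}|dx|^2+e^{-4\lambda s}\bigl|dz-\tfrac12[x,dx]\bigr|^2 .
\end{equation}
Its boundary is acausal. Apart from one ray, it consists of vectors indexed by $N$ whose scalar products are given by~\eqref{eq:gram}.
\end{proposition}

\begin{proof}
Let $o=X(0,0,1)$ and
\[
f=-\la X,o\ra=t^{-2}\bigl(\alpha+\tfrac14|x|^2+P+\tfrac12|z|^2\bigr)+\bigl(\beta+\tfrac14|x|^2\bigr)+\alpha t^2 .
\]
To second order, $\la X-o,X-o\ra=2f-2$ equals $s^2+|x|^2+|z|^2$. The induced metric is left-invariant, so it is~\eqref{eq:metric}, and it is complete. The span of $M(b)$ contains a maximal positive subspace and is therefore non-degenerate. Since the kernel is invariant, left translations extend to linear isometries, and $M(b)$ is homogeneous.

For the same reasons, $\Delta X=pX$ will follow from $\Delta f=pf$. Take an orthonormal basis $e_i$ of $\g{v}$ and put $\mathcal L=\sum_i(\partial_{x_i}+\frac12[x,e_i]\cdot\partial_z)^2$. Then
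\[
\Delta=\lambda^2\bigl((t\partial_t)^2-Q\,t\partial_t\bigr)+t^2\mathcal L+t^4\Delta_z .
\]
By~\eqref{eq:P22} and~\eqref{eq:admissible}, $\mathcal L(P+\frac12|z|^2)=\frac12b(x,x)\cdot\bar b=\frac p4|x|^2$. The coefficients of $t^{-2}$, $1$ and $t^2$ in $\Delta f=pf$ thus reduce to
\[
\lambda^2(4+2Q)=p,\qquad \tfrac m2=p\beta,\qquad k+\tfrac m2+\alpha\lambda^2(4-2Q)=p\alpha .
\]
All three equations hold, so $M(b)$ is maximal.

By~\eqref{eq:admissible}, $P(x)>0$ for $x\neq0$. Hence $F$ dominates the other entries of~\eqref{eq:X} when $(x,z,t)$ tends to infinity, and $X$ then tends to the ray $(0,\dots,0,1)$. The remaining boundary points are the values of $t^2X$ at $t=0$. They have product $-1$ with $(0,\dots,0,1)$, and they satisfy~\eqref{eq:gram}. So the boundary is acausal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Proposition~\ref{prop:ext} shows that $M(b)$ has the stated properties, with $A_0=\partial_s$. Conversely, given $M$, take $b$ from Proposition~\ref{prop:nil}. By~\eqref{eq:gram}, an isometry between the spans maps a dense subset of $\partial M$ onto a dense subset of $\partial M(b)$. It maps $M$ onto $M(b)$ by the uniqueness in Theorem~\ref{thm:SST}.
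\end{proof}

\section{Hypersurfaces and Main Theorem}\label{sec:hyp}

We now take $q=1$ and $p\geq3$. We use coordinates $x_1,\dots,x_{p+2}$ on $V$, with $(x_{p+1},x_{p+2})=r(\sin\theta,\cos\theta)$ on $\HH^{p,1}$. Let $V'\cong\R^{2,1}$ be the subspace with coordinates $x_1,x_2,x_{p+1}$, and let $V''\cong\R^{p-2,1}$ be its orthogonal complement. The group $SO_0(V')$ acts on the closed unit disc, viewed as the compactified Klein model of the hyperbolic plane.

Let $\Omega$ be a compact convex subset of this disc, other than a point. Define
\[
\psi_\Omega(\omega)=\max_{a\in\Omega}\,\arcsin(a_1\omega_1+a_2\omega_2),\qquad\omega\in\overline\D .
\]
This function is Lipschitz with constant $\max_\Omega|a|\leq1$. It takes values in $(-\pi/2,\pi/2]$ and depends continuously on $\Omega$. Its graph over $\D$ is
\[
Y_\Omega=\bigl\{X\in\HH^{p,1}:\ \max_{a\in\Omega}(a_1x_1+a_2x_2-x_{p+1})=0,\ x_{p+2}>0\bigr\},
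\]
so $gY_\Omega=Y_{g\Omega}$ for $g\in SO_0(V')$. Let $M_\Omega$ be the complete maximal hypersurface with the same boundary as $Y_\Omega$, and $\varphi_\Omega$ its graph function, equal to $\psi_\Omega$ on $\partial\D$. Then $gM_\Omega=M_{g\Omega}$.

Consider first the diameter $\ell=[-1,1]\times\{0\}$. Let $\gamma(s)=(\sinh s,\cosh s)$ in the $(x_1,x_{p+1})$-plane. Let $E\cong\R^{p-1,1}$ be the orthogonal complement of this plane, and $\HH^{p-1}\subset E$ the hyperboloid with $x_{p+2}>0$. With $\kappa=\sqrt{p-1}$, the formulas
\[
X=\frac{\gamma(s)+\kappa y}{\sqrt p},\qquad \nu=\frac{\kappa\gamma(s)-y}{\sqrt p},\qquad (s,y)\in\R\times\HH^{p-1},
\]
define a homogeneous hypersurface and its future unit normal. The metric is $(ds^2+\kappa^2g_{\HH^{p-1}})/p$. The shape operator $\Ss=d\nu$ has eigenvalue $\kappa$ on the first factor and $-1/\kappa$ on the second. So the hypersurface is maximal. Its boundary is $\{x_{p+1}=|x_1|,\ x_{p+2}\geq0\}$, and hence it is $M_\ell$.

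Our barriers will be translates of $M_\ell$. Write $\gamma(s)=e^{-s}\xi+e^s\xi'$, where $\xi$ and $\xi'$ are null and $\la\xi,\xi'\ra=-\frac12$. For $v\in E$, put
\[
N_vX=2\la X,v\ra\xi-2\la X,\xi\ra v,\qquad n_v=\exp N_v .
\]
The $N_v$ are commuting nilpotent elements of $\g{so}(V)$. The normal component of $N_vX$ along $M_\ell$ is
\begin{equation}\label{eq:speed}
-\la N_vX,\nu\ra\,\nu=e^s\la v,y\ra\,\nu .
\end{equation}
Let $\varphi_v$ be the graph function of $n_vM_\ell$, chosen continuously in $v$ with $\varphi_0=\varphi_\ell$. Applying~\eqref{eq:speed} along the segment from $v$ to $v'$, we get
\begin{equation}\label{eq:order}
\varphi_v\leq\varphi_{v'}\qquad\text{whenever}\qquad\la v,\cdot\ra\leq\la v',\cdot\ra\ \text{ on }\HH^{p-1}.
\end{equation}

\begin{proposition}\label{prop:triangle}
If $T$ is an ideal triangle, then $M_T$ has a plane of positive curvature.
\end{proposition}

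\begin{proof}
All ideal triangles are congruent. We assume that the hypersurfaces $M_T$ have non-positive curvature and derive a contradiction.

\emph{Barriers.} Let $e\in E\cap V'$ be the unit vector along $x_2$, and let $\varepsilon>0$. The maps $n_{\pm\varepsilon e}$ are parabolic elements of $SO_0(V')$ that fix an endpoint of $\ell$. So $n_{\varepsilon e}\ell$ and $n_{-\varepsilon e}\ell$ are two sides of an ideal triangle $T_\varepsilon$, and $\varphi_{T_\varepsilon}=\max(\varphi_{\varepsilon e},\varphi_{-\varepsilon e})$ on $\partial\D$. Define $v_\pm\in E$ by $\la v_\pm,y\ra=\sqrt2\,y_{p+2}\pm y_3$. This is where we need $p\geq3$. On $\HH^{p-1}$ we have $|y_2|\leq\la v_\pm,y\ra$. Thus~\eqref{eq:order} and Lemma~\ref{lem:comparison} give
\begin{equation}\label{eq:barriers}
\max(\varphi_{\varepsilon e},\varphi_{-\varepsilon e})\leq\varphi_{T_\varepsilon}\leq\min(\varphi_{\varepsilon v_+},\varphi_{\varepsilon v_-}).
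\end{equation}

\emph{Linearization.} As $\varepsilon\to0$ we have $T_\varepsilon\to\ell$. By Theorem~\ref{thm:SST}, over any compact subset of $M_\ell$ the hypersurface $M_{T_\varepsilon}$ is a normal graph $\cos(f_\varepsilon)X+\sin(f_\varepsilon)\nu$, with $f_\varepsilon\to0$ smoothly. Future timelike curves cross ordered graphs in order. So~\eqref{eq:speed} and~\eqref{eq:barriers} bound $f_\varepsilon/\varepsilon$ locally. Both $0$ and $f_\varepsilon$ solve the maximal hypersurface equation. Hence $f_\varepsilon$ solves a homogeneous linear elliptic equation whose coefficients converge smoothly. By interior estimates, a subsequence of $f_\varepsilon/\varepsilon$ converges smoothly on compact sets to a function $u$ on $M_\ell$, and
\begin{equation}\label{eq:bounds}
|y_2|\leq e^{-s}u\leq\sqrt2\,y_{p+2}-|y_3| .
\end{equation}
The first variations of $X$ and $\nu$ are $u\nu$ and $\nabla u-uX$. So that of the shape operator is
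\[
\dot\Ss=\Hess u-u(\id+\Ss^2).
\]
Let $U_1=\sqrt p\,\partial_s$, and let $U$ be a unit vector tangent to the second factor. By the Gauss equation, the plane of $M_{T_\varepsilon}$ corresponding to their span has curvature
\[
-1-\bigl(\kappa+\varepsilon\la\dot\Ss U_1,U_1\ra\bigr)\bigl(-\kappa^{-1}+\varepsilon\la\dot\Ss U,U\ra\bigr)+o(\varepsilon).
\]
Maximality and our assumption therefore yield
\begin{equation}\label{eq:linear}
\tr\dot\Ss=\Delta u-2pu=0,\qquad \kappa^2\la\dot\Ss U,U\ra\geq\la\dot\Ss U_1,U_1\ra\quad\text{for all such }U.
\end{equation}

\emph{Averaging.} The solutions of~\eqref{eq:bounds} and~\eqref{eq:linear} form a non-empty convex set, which is compact in $C^\infty(M_\ell)$ by elliptic estimates. It is invariant under the commuting linear maps $u\mapsto e^{-\sigma}u(s+\sigma,y)$, with $\sigma\in\R$. By the Markov--Kakutani theorem, it contains a function of the form $u=e^sh(y)$. For this function,
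\[
\la\dot\Ss U_1,U_1\ra=(p-1-\kappa^2)u=0,\qquad \dot\Ss\rvert_{T\HH^{p-1}}=\frac{p\,e^s}{\kappa^2}\,(\Hess h-h\id),
\]
where the last Hessian is that of $\HH^{p-1}$. By~\eqref{eq:linear}, $\Hess h-h\id$ is positive semidefinite and traceless, so it vanishes. Then the $E$-valued map $\nabla h-hy$ is constant. Its product with $y$ is $h$, so $h$ is the restriction of a linear form $\sum c_iy_i$ on $E$.

The inequalities~\eqref{eq:bounds} for $h$ extend to the null vectors of $E$ with $y_{p+2}=1$. At the two with $y_2=\pm1$ they give $c_{p+2}\pm c_2\geq1$. At the two with $y_3=\pm1$ they give $c_{p+2}\pm c_3\leq\sqrt2-1$. Hence $1\leq c_{p+2}\leq\sqrt2-1$, a contradiction.
\end{proof}

The next result provides compact quotients. It uses the folding construction of~\cite{MST}. We give the details because we need to control the limit.

\begin{proposition}\label{prop:compact}
Let $\Omega$ be a compact right-angled hyperbolic hexagon. Then $M_\Omega$ is a smooth limit of complete maximal hypersurfaces, on each of which a discrete Gromov hyperbolic subgroup of $O(p,2)$ acts freely and cocompactly.
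\end{proposition}

\begin{proof}
Let $c_i\in V'$, $i\in\mathbb Z/6$, be the outer unit normals of the sides of $\Omega$, so that $\la c_i,c_{i+1}\ra=0$. Then $Y_\Omega$ is the union of the six sets
\[
Y_i=\HH^{p,1}\cap(V''+\R_{\geq0}c_i+\R_{\geq0}c_{i+1})\cap\{x_{p+2}>0\}.
\]
Each $Y_i$ is a right-angled quadrant in a totally geodesic $\HH^p$. They are arranged cyclically around a common edge $\HH^{p-2}\subset V''$. Fix a point $o$ in this edge, and let $L>0$.

\emph{A closed manifold.} The isometries of $\HH^p$ defined over $\mathbb Z[\sqrt2]$, for the form $x_1^2+\dots+x_p^2-\sqrt2x_0^2$, constitute a cocompact lattice. It contains the commuting reflections $\sigma_1$, $\sigma_2$ in $x_1=0$, $x_2=0$. By residual finiteness, it has a normal subgroup $\Gamma$ of finite index whose non-trivial elements move every point by more than $8L$.

A mirror of type $j$ is the fixed hyperplane of a $\Gamma$-conjugate of $\sigma_j$. The product of two reflections of the same type lies in $\Gamma$. For different types the product does not, but its square does. So a ball of radius $L$ meets at most one mirror of each type, and if it meets two, they are orthogonal. Let $C$ be the closed chamber of this arrangement that agrees with $\{x_1,x_2\geq0\}$ on a ball of radius $L$ centered on $x_1=x_2=0$. Its quotient by its stabilizer in $\Gamma$ is a compact manifold with corners, and the two faces at each corner have different types.

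Take six copies $C_i$ of this quotient, and glue $C_i$ to $C_{i+1}$ by the identity along all faces of type $i$ modulo $2$. The result is a closed manifold $\Sigma$. It is hyperbolic except for cone angle $3\pi$ along the corners, so it is locally CAT$(-1)$. Thus $\Sigma$ is aspherical, and $\pi_1\Sigma$ is torsion-free and Gromov hyperbolic. Also, $\Sigma$ contains a copy of the ball of radius $L$ around $o$ in $Y_\Omega$.

\emph{The developing map.} Each point of $\Sigma$ has an isometric chart onto an open subset of $Y_\Omega$ that maps each $C_i$ into $Y_i$. The germs of two such charts differ by a unique isometry of $\HH^{p,1}$ preserving the time orientation. Indeed, they differ by an isometry of the totally geodesic $\HH^p$, $\HH^{p-1}$ or $\HH^{p-2}$ spanned by the stratum of the point, which we extend by the identity on the orthogonal complement in $V$. Continuing a chart, we obtain a map $\widetilde\Sigma\to\HH^{p,1}$, equivariant under a representation $\rho\colon\pi_1\Sigma\to O(p,2)$. We choose it so that its image contains the ball of radius $L$ around $o$ in $Y_\Omega$.

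Compose this map with the projection $X\mapsto x\in\R^p$. By~\eqref{eq:product}, distinct points of $Y_\Omega$ have product less than $-1$, while points in one fiber have product at least $-1$. So the composition is locally injective, hence a local homeomorphism. The metric of $\HH^{p,1}$ is $g_{\HH^p}-r^2d\theta^2$, so the composition does not decrease lengths when $\R^p$ carries $g_{\HH^p}$. As $\widetilde\Sigma$ is complete, it is a covering, and thus a homeomorphism. Therefore $\widetilde\Sigma$ is embedded as a piecewise spacelike entire graph, defined by a $1$-Lipschitz function $\psi_L$. In particular, $\rho$ is faithful and discrete.

\emph{The limit.} The functions $\psi_L$ agree with $\psi_\Omega$ on sets that exhaust $\D$ as $L\to\infty$. Being $1$-Lipschitz, they converge uniformly to $\psi_\Omega$ on $\overline\D$. For large $L$, Theorem~\ref{thm:SST} gives complete maximal hypersurfaces $M_L$ with boundary values $\psi_L$, and $M_L\to M_\Omega$. By uniqueness, $M_L$ is $\rho$-invariant. The action is proper by Lemma~\ref{lem:basic}~(iii), and free because there is no torsion. The quotient is a $p$-manifold homotopy equivalent to the closed $p$-manifold $\Sigma$, so it is compact.
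\end{proof}

\begin{proof}[Proof of the Main Theorem]
(i): An ideal triangle is a limit of right-angled hexagons in which three alternate sides shrink. By Proposition~\ref{prop:triangle} and Theorem~\ref{thm:SST}, $M_\Omega$ has a plane of positive curvature for some such hexagon $\Omega$. The approximating hypersurfaces of Proposition~\ref{prop:compact} then eventually have one too. For $q>1$, use the totally geodesic inclusion $\HH^{p,1}\subset\HH^{p,q}$.

(ii): Take $\g{v}=\mathbb C$, $\g{z}=\R^{p-3}$, $W=\R$ and a unit vector $Z\in\g{z}$. Put
\[
[x,y]=B\,\mathrm{Im}(\bar xy)\,Z,\qquad B=\sqrt{p/3},\qquad b(x,y)=\tfrac{\sqrt p}2\,x\cdot y .
\]
Both equations in~\eqref{eq:admissible} hold. So $M(b)$ is a homogeneous maximal submanifold of $\HH^{p,3}\subset\HH^{p,q}$, with $\lambda^2=p/(4(p-1))$. The hypersurface $s=0$ of~\eqref{eq:metric} is the product of a Heisenberg group and $\R^{p-4}$, with principal curvatures $\lambda$ on $\g{v}$ and $2\lambda$ on $\g{z}$. In this hypersurface, the plane spanned by $Z$ and a non-zero $x\in\g{v}$ has curvature $B^2/4$. By the Gauss equation, its curvature in $M(b)$ is
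\[
\frac{B^2}4-2\lambda^2=\frac{p(p-7)}{12(p-1)} .
\]

Now consider the unit speed geodesic of~\eqref{eq:metric} given by $x=0$, $e^{2\lambda s}=1/\cosh(2\lambda\tau)$ and $\dot z=e^{4\lambda s}Z$. Along it, the linearized geodesic equation for $x$ decouples from the others and reads
\[
\frac d{d\tau}\bigl(e^{-2\lambda s}\dot x\bigr)=iB\dot x .
\]
It has the solutions $x=e^{i\vartheta}-1$, where $\vartheta(\tau)=B\int_{\tau_0}^\tau e^{2\lambda s}$. Since $\int_\R e^{2\lambda s}\,d\tau=\pi/(2\lambda)$, one of these Jacobi fields vanishes twice as soon as $B>4\lambda$. This inequality is equivalent to $p>13$.
\end{proof}

Corollary~\ref{cor:iff} follows from the Main Theorem and~\cite{Ch,LT}, the case $q=0$ being hyperbolic space itself.

\begin{proof}[Proof of Corollary~\ref{cor:nil}]
The groups in Theorem~\ref{thm:class} admit left-invariant metrics of negative curvature, since $\ad(A_0)$ is positive on $\g{n}$~\cite{He}. So they are Gromov hyperbolic.

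Now fix any bracket $\g{v}\times\g{v}\to\g{z}$ and any inner products. Equations~\eqref{eq:admissible} are linear in the symmetric bilinear form $\Phi(xy,x'y')=b(x,y)\cdot b(x',y')$ on $S^2\g{v}$. Every positive definite solution $\Phi$ comes from a map $b$ with $W=S^2\g{v}$. For the zero bracket, such a solution is
\[
\Phi_0(x^2,y^2)=\frac p{2(m+2)}\bigl(|x|^2|y|^2+2(x\cdot y)^2\bigr).
\]
For the given bracket, the form $(x^2,y^2)\mapsto\frac12|[x,y]|^2$ solves the first equation. Adding a totally symmetric $4$-tensor preserves this property, and the trace map $S^4\g{v}^*\to S^2\g{v}^*$ is onto. So the first equation has a solution $\Phi_1$ with $\sum_i\Phi_1(\cdot,e_i^2)=0$. For small $\varepsilon>0$, the form $\Phi_0+\varepsilon^2\Phi_1$ is positive definite and solves~\eqref{eq:admissible} for the bracket $\varepsilon[\cdot,\cdot]$, which defines an isomorphic Lie algebra.
\end{proof}

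\begin{remark}
The construction in part~(ii) makes sense for all $p\geq4$. For $p=4$ it gives $B=2\lambda$, and $M(b)$ is a complex hyperbolic plane. As the Euclidean factor of the nilradical grows, maximality forces the bracket to grow like $\sqrt p$ while $\lambda$ stays bounded, and this produces the positive curvature. We do not claim that the bounds $p\geq8$ and $p\geq14$ are optimal. Theorem~\ref{thm:class} does not cover homogeneous maximal submanifolds whose boundary is not acausal, such as $M_\ell$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} F.~Bonsante, J.-M.~Schlenker: Maximal surfaces and the universal Teichm\"uller space. \emph{Invent. Math.} \textbf{182} (2010), 279--333.

\bibitem{Ch} Q.-M.~Cheng: Space-like surfaces in an anti-de Sitter space. \emph{Colloq. Math.} \textbf{66} (1994), 201--208.

\bibitem{CD} \'A.~Cidre-D\'iaz, M.~Dom\'inguez-V\'azquez: Minimal homogeneous submanifolds of complex hyperbolic spaces. arXiv:2605.10274.

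\bibitem{CS} \'A.~Cidre-D\'iaz, V.~Sanmart\'in-L\'opez: Ricci solitons as submanifolds of complex hyperbolic spaces. arXiv:2407.06999.

\bibitem{CTT} B.~Collier, N.~Tholozan, J.~Toulisse: The geometry of maximal representations of surface groups into $SO_0(2,n)$. \emph{Duke Math. J.} \textbf{168} (2019), 2873--2949.

\bibitem{DO} A.~J.~Di Scala, C.~Olmos: The geometry of homogeneous submanifolds of hyperbolic space. \emph{Math. Z.} \textbf{237} (2001), 199--209.

\bibitem{Go} W.~Goldman: \emph{Complex hyperbolic geometry}. Clarendon Press, Oxford, 1999.

\bibitem{GT} M.~Gromov, W.~Thurston: Pinching constants for hyperbolic manifolds. \emph{Invent. Math.} \textbf{89} (1987), 1--12.

\bibitem{He} E.~Heintze: On homogeneous manifolds of negative curvature. \emph{Math. Ann.} \textbf{211} (1974), 23--34.

\bibitem{Is} T.~Ishihara: Maximal spacelike submanifolds of a pseudoriemannian space of constant curvature. \emph{Michigan Math. J.} \textbf{35} (1988), 345--352.

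\bibitem{Ka} R.~V.~Kadison: Order properties of bounded self-adjoint operators. \emph{Proc. Amer. Math. Soc.} \textbf{2} (1951), 505--510.

\bibitem{LT} F.~Labourie, J.~Toulisse: Quasicircles and quasiperiodic surfaces in pseudo-hyperbolic spaces. \emph{Invent. Math.} \textbf{233} (2023), 81--168.

\bibitem{LTW} F.~Labourie, J.~Toulisse, M.~Wolf: Plateau problems for maximal surfaces in pseudo-hyperbolic spaces. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{57} (2024).

\bibitem{MST} D.~Monclair, J.-M.~Schlenker, N.~Tholozan: Gromov--Thurston manifolds and anti-de Sitter geometry. Preprint (2023).

\bibitem{MT} A.~Moriani, E.~Trebeschi: On the scalar curvature of complete maximal spacelike submanifolds in pseudo-hyperbolic spaces. Preprint (2025).

\bibitem{SST} A.~Seppi, G.~Smith, J.~Toulisse: On complete maximal submanifolds in pseudo-hyperbolic space. arXiv:2305.15103.

\end{thebibliography}
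\end{document}
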